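\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\bx}{\bar x}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\def\cqfd{\par\nopagebreak\rightline{$\Box$}\medbreak}
\newtheorem{Theorem}{Theorem}
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf Walks with a hidden bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-reversible Markov chain can have a large spectral gap $\Delta$ and yet a small edge expansion $\phi$. Mehta and Schulman showed that the least value $\Gamma(n)$ of $\phi/\Delta$, over doubly stochastic matrices of size $n$, lies between $1/(35n)$ and $1/\sqrt n$, and left the exponent open. Mehta then proposed a family of matrices that would settle the question, provided their entries are nonnegative.

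In the first part of this paper, we prove that they are, for every $n$. We view these matrices as reflected walks and factor the kernel of the associated functional equation. This replaces the spectral conditions by one differential equation, on which positivity can be checked.

In the second part, we show that every irreducible chain on $n$ states satisfies $\phi\ge(1-2^{-1/(n-1)})\Delta$, and that this constant is optimal for each $n$. Finally, we prove that $n\Gamma(n)$ lies asymptotically between $\log 2$ and $2\log 2$.
\end{abstract}

\section{Introduction}

In 2019, Jenish Mehta and Leonard Schulman~\cite{MS} took up a question that we may paraphrase as follows:
\begin{quotation}
\noindent A walk on $n$ sites preserves the uniform distribution, and all its eigenvalues other than $1$ stay away from $1$. How hard can it be for this walk to leave a set containing half of the sites?
\end{quotation}
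To make this precise, let $A$ be an irreducible stochastic matrix of size $n\ge2$, with stationary distribution $\pi$ and eigenvalues $1,\lambda_2,\ldots,\lambda_n$. Its \emph{edge expansion} and its \emph{spectral gap} are
$$
\phi(A)=\min_{0<\pi(S)\le 1/2}\frac{Q(S)}{\pi(S)}
\qquad\hbox{and}\qquad
\Delta(A)=\min_{k\ge 2}\ (1-\Re \lambda_k),
$$
where $Q(S)=\sum_{i\in S,\,j\notin S}\pi_iA_{ij}$ is the flow out of $S$. For reversible chains $\phi\ge\Delta/2$, which is the easy half of the discrete Cheeger inequalities (see~\cite{LP}). The other half survives in the non-reversible case~\cite{Fiedler}, but this one does not. Let $\Gamma(n)$ be the infimum of $\phi/\Delta$ over irreducible doubly stochastic matrices of size $n$. It is proved in~\cite{MS} that
$$
\frac1{35\,n}\le\Gamma(n)\le\frac1{\sqrt n}.
$$
In his thesis~\cite{Mehta}, Mehta improved the lower bound to $\phi\ge\Delta/(15n)$, for all chains. He also introduced a sequence of matrices, which he named the \emph{Chet matrices}, and conjectured from numerical evidence that they are nonnegative. This would show that $\Gamma(n)$ has order $1/n$. The difficulty is that their entries are only defined implicitly, by conditions on the traces of their powers. Mehta and Schulman proposed to reach positivity through a conjectural inequality between such traces, and Lin~\cite{Lin} obtained partial results on its analogue for walks on the whole line. To our knowledge, the conjecture and the exponent have both remained open.

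In this paper we prove Mehta's conjecture for all $n$ (Section~\ref{chet}). We do not use, or prove, the trace inequality. Instead we use a classical formula for skip-free walks, rederived by the method with which Bousquet-M\'elou and Schaeffer counted walks on the slit plane~\cite{BMS}. One builds the walk step by step, factors the kernel of the resulting equation, and separates positive from negative powers of the space variable. (Such factorizations go back to Wiener and Hopf; see~\cite{Spitzer,Gessel}.) Here the formula is read backwards, since the steps are unknown and the law of the walk at one given time is prescribed. A second separation of powers, in the time variable, then gives a differential equation for the step polynomial. We show that its solution is positive by a fixed point argument.

Once the order $1/n$ is known, one may ask for the constant. In Section~\ref{lower}, we prove by a different argument that all irreducible chains on $n$ states satisfy
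$$
\phi\ \ge\ \left(1-2^{-1/(n-1)}\right)\Delta,
$$
and that equality occurs for each $n$. This is the optimal form of the inequality of Mehta and Schulman.

The chains that give equality are not doubly stochastic. In Section~\ref{again}, we give an elementary doubly stochastic construction that comes within a factor $2+o(1)$ of them. Thus the value $2/n$, which is asymptotically the expansion of the Chet matrices, can itself be beaten.

\bigskip\noindent{\bf Notations.} We write $\bx=1/x$, and $\rs[x][[t]]$ for the ring of formal power series in $t$ whose coefficients are polynomials in $x$. The \emph{negative part} of a Laurent series in $t$ is the sum of its terms with a negative exponent, and its \emph{residue} $\Res$ is the coefficient of $1/t$. The residue of a form $N(t)\,dt$ is unchanged by an invertible formal change of variable, and so is the property of having no negative part. Inequalities between vectors or matrices are entrywise.

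\section{The Chet matrices}\label{chet}

\subsection{The conjecture}

Let $n\ge3$, and let $G(z)=g_0+g_1z+\cdots+g_{n-1}z^{n-1}$ be a real polynomial with $g_0\neq0$. Put
$$
b_i=1-g_0-\cdots-g_i\quad(i\ge0),\qquad c=1-b_0-\cdots-b_{n-2},
$$
with $g_k=0$ for $k\ge n$. We consider the following matrix, indexed by $\{0,\ldots,n-1\}$:
$$
A(G)=\begin{pmatrix}
b_0&g_0\\
b_1&g_1&g_0\\
\vdots&\vdots&\ddots&\ddots\\
b_{n-2}&g_{n-2}&\cdots&g_1&g_0\\
c&b_{n-2}&\cdots&b_1&b_0
\end{pmatrix}.
$$
All its rows and columns sum to $1$. The coefficient $g_{n-1}$ does not occur in it, but will be convenient later.

A closed path of length $k$ in the graph of $A(G)$ cannot go down by more than $k-1$ in one step. Hence, for $1\le k\le n-2$, the trace of $A(G)^k$ equals $k(n-k-1)g_0^{k-1}g_k$ plus a polynomial in $g_0,\ldots,g_{k-1}$. It follows that the conditions
\begin{equation}\label{def-chet}
g_0=n^{-1/(n-1)},\qquad \Tr A(G)^k=1\quad(1\le k\le n-2)
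\end{equation}
determine $g_0,\ldots,g_{n-2}$ uniquely. The resulting matrix is the Chet matrix $C_n$. For instance,
$$
C_4\approx\begin{pmatrix}
0.370&0.630&0&0\\
0.240&0.130&0.630&0\\
0.171&0.069&0.130&0.630\\
0.219&0.171&0.240&0.370
\end{pmatrix}.
$$

\begin{Theorem}[Mehta's conjecture]\label{main1}
For all $n\ge3$, the entries of $C_n$ lying on or below the superdiagonal are positive. More precisely, for $1\le j\le n-2$,
$$
g_0\,\frac{n-1-j}{2n}\ <\ n j\, g_j\ <\ 1 .
$$
The matrix $C_n$ is doubly stochastic, its eigenvalues are $1,0,\ldots,0$, and
$$
\Delta(C_n)=1,\qquad \phi(C_n)=\frac{n^{-1/(n-1)}}{\lfloor n/2\rfloor}\sim\frac2n .
$$
\end{Theorem}

\subsection{A general result for reflected walks}

The theorem rests on the following criterion, which holds whatever the signs of the coefficients of $G$.

\begin{propo}\label{criterion}
The eigenvalues of $A(G)$ are $1,0,\ldots,0$ if and only if there is a constant $\kappa$ such that $F=\kappa\, G^n$ satisfies
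\begin{equation}\label{ode}
F(z)-\frac zn F'(z)\equiv\frac{G(z)-z}{(1-z)^2}\pmod{z^n}.
\end{equation}
In this case $\kappa=n$ and $g_0^{n-1}=1/n$.
\end{propo}

The last sentence will be important. It lets us solve~\eqref{ode} without imposing the value of $g_0$, which then comes out right by itself.

\subsection{Proofs}

\subsubsection{A functional equation}

Consider weighted walks on $\{0,1,2,\ldots\}$ that start from $0$. From site $i$, a walk moves to $i+1-k$ with weight $g_k$, for $0\le k\le i$, or else moves to $0$ with weight $b_i$. Let $w_j(k)$ be the total weight of the $k$-step walks ending at $j$, and let
$$
W(x)=\sum_{j,k\ge0}w_j(k)\,x^jt^k\ \in\ \rs[x][[t]].
$$
The weights leaving a site sum to $1$, so $W(1)=1/(1-t)$. Adding one step replaces the monomial $x^i$ by
$$
\sum_{k\le i}g_kx^{i+1-k}+b_i\ =\ x^i\cdot xG(\bx)-\Big(\sum_{k>i}g_k\bx^{\,k-i-1}-b_i\Big).
$$
The bracket is a polynomial in $\bx$. Therefore
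\begin{equation}\label{func}
K(x)\,W(x)=1-B(\bx),\qquad\hbox{with}\quad K(x)=1-txG(\bx),
\end{equation}
for some series $B\in\rs[\bx][[t]]$.

\subsubsection{Factorization of the kernel}

Let $Z=g_0t+O(t^2)$ be the power series defined by $Z=tG(Z)$. Then $K(x)=(1-xZ)\,U(\bx)$, where
$$
U(\bx)=1-t\,\frac{G(\bx)-G(Z)}{\bx-Z}
$$
is invertible in $\rs[\bx][[t]]$. Equation~\eqref{func} becomes
$$
(1-xZ)\,W(x)=\frac{1-B(\bx)}{U(\bx)} .
$$
No negative power of $x$ occurs on the left, and no positive power on the right. Hence both sides are independent of $x$. Setting $x=1$ gives their value, and we recover a classical formula for skip-free walks:
\begin{equation}\label{W}
\sum_{k\ge0}w_j(k)\,t^k=\frac{(1-Z)Z^j}{1-t}.
\end{equation}

\subsubsection{Proof of Proposition~\ref{criterion}}

Let $v_k$ be the first row of $A(G)^k$. A walk needs $n-1$ steps to reach the site $n-1$, so the last row of $A(G)$ plays no part before that time. Thus $v_k=(w_0(k),\ldots,w_{n-1}(k))$ for $k\le n-1$.

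We claim that the eigenvalues of $A(G)$ are $1,0,\ldots,0$ if and only if
\begin{equation}\label{unif}
w_j(n-1)=1/n\qquad\hbox{for }0\le j\le n-1.
\end{equation}
Indeed, $A(G)$ fixes the uniform row vector, and preserves the space of row vectors of sum $0$, which has dimension $n-1$. If it is nilpotent on this space, then $v_{n-1}$ is uniform. Conversely, $v_0,\ldots,v_{n-1}$ form a triangular basis, because $w_k(k)=g_0^k\ne0$. If $v_{n-1}$ is uniform, then $A(G)$ sends each vector of this basis to the next and fixes the last one. Its eigenvalues are then $1,0,\ldots,0$.

Now introduce the Laurent series
$$
N_\kappa(t)=\frac{\kappa}{t^n(1-t)}-\frac{Z'(t)}{Z^n(1-Z)^2},
$$
which has a pole of order at most $n$. We use the change of variable $z=Z(t)$, that is, $t=z/G(z)$. Together with~\eqref{W}, it gives
$$
\Res\ (1-Z)Z^jN_n(t)=n\,w_j(n-1)-1\qquad(0\le j\le n-1).
$$
As $(1-Z)Z^j$ has valuation exactly $j$, condition~\eqref{unif} holds if and only if $N_n$ has no negative part. Moreover $\Res N_\kappa=\kappa-n$. So~\eqref{unif} holds if and only if $N_\kappa$ has no negative part for some $\kappa$, and this $\kappa$ must be $n$. Finally,
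$$
N_\kappa(t)\,dt=\left(\frac{\kappa\,G^{n-1}(G-zG')}{G-z}-\frac1{(1-z)^2}\right)\frac{dz}{z^n}.
$$
Since $\kappa\,G^{n-1}(G-zG')=F-zF'/n$, the negative part vanishes exactly when~\eqref{ode} holds. The constant term of~\eqref{ode} then reads $ng_0^n=g_0$.
\cqfd

\subsubsection{The linear half of the problem}

Solving~\eqref{ode} by increasing degree gives no control on signs. We proceed in the other direction. We first treat $F$ and $G$ as two independent unknowns, which makes~\eqref{ode} linear, and solve it by decreasing degree. The relation $F=\kappa G^n$ will be imposed afterwards.

Take $u=(u_1,\ldots,u_{n-1})\in[0,1]^{n-1}$. Define $p_{n-1}=0$, and then $p_{n-2},\ldots,p_0$ by
\begin{equation}\label{rec-p}
(n-j+2)\,p_{j-1}-(n-j)\,p_j=\frac{u_j}{j}\qquad(1\le j\le n-1).
\end{equation}
Put $f_{-1}=n/(n+1)$ and $f_j=f_{j-1}-p_j$ for $0\le j\le n-1$. Finally, let
$$
g_0=f_0,\qquad g_j=\frac{u_j}{nj}\quad(1\le j\le n-1),\qquad F(z)=\sum_{j=0}^{n-1}f_jz^j .
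$$

\begin{Lemma}\label{linear}
For $0\le j\le n-1$, we have $0\le p_j\le 1/(2j+2)$, $f_j>0$ and $b_j>0$. Moreover $c>0$, and the pair $(F,G)$ satisfies~\eqref{ode}.
\end{Lemma}
{\bf Proof.} Multiplying~\eqref{rec-p} by $n-j+1$ makes it telescope:
$$
p_j=\frac1{(n-j)(n-j+1)}\sum_{i=j+1}^{n-1}(n-i+1)\frac{u_i}{i}.
$$
The bounds on $p_j$ follow. Summing over $j$ gives
$$
p_0+\cdots+p_{n-1}=\frac{u_1+\cdots+u_{n-1}}{n+1}\le\frac{n-1}{n+1},
$$
so that $f_j\ge1/(n+1)$.

Let $h_j=(n-j)f_j/n$ for $-1\le j\le n-1$. For $j\ge0$, let
$$
\beta_j=h_{j-1}-h_j=\frac{f_{j-1}+(n-j)p_j}{n}>0 .
$$
As $h_{-1}=1$, we have $\beta_0=1-g_0$. By~\eqref{rec-p}, $\beta_{j-1}-\beta_j=g_j$ for $1\le j\le n-1$. Hence $\beta_j=b_j$ and $h_j=1-b_0-\cdots-b_j$. In particular, $c=h_{n-2}>0$. Now $h_j$ is by definition the coefficient of $z^j$ on the left-hand side of~\eqref{ode}, while $1-b_0-\cdots-b_j$ is the coefficient of $z^j$ on the right-hand side.
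\cqfd

It remains to choose $u$ so that $F\equiv\kappa G^n$ modulo $z^n$ for some $\kappa$. Taking logarithmic derivatives, this means that $nzG'\equiv G\cdot zF'/F$. Define numbers $q_j$ by
$$
\frac{zF'(z)}{F(z)}=\sum_{j\ge1}(1-q_j)z^j .
$$
The condition to be met is then
\begin{equation}\label{fixed}
u_j=\sum_{i=1}^j(1-q_i)\,g_{j-i}\qquad(1\le j\le n-1).
\end{equation}
Since $(1-z)F\equiv g_0-\sum_{j=1}^{n-1}p_jz^j$ modulo $z^n$, the $q_j$ satisfy
\begin{equation}\label{rec-q}
g_0\,q_j=jp_j+\sum_{k=1}^{j-1}p_k\,q_{j-k}\qquad(1\le j\le n-1).
\end{equation}
In particular, $g_0q_j\ge jp_j\ge0$.

\subsubsection{An a priori bound}

\begin{Lemma}\label{apriori}
Assume that $u_j\le1-jp_j$ for $1\le j\le n-1$. Then, for these values of $j$,
$$
q_j<r_j:=\frac{n+1+j}{2n}\le1 .
$$
\end{Lemma}
{\bf Proof.} Define $P_{n-1}=0$ and
\begin{equation}\label{rec-P}
(n-j+2)P_{j-1}-(n-j-1)P_j=\frac1j\qquad(1\le j\le n-1).
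\end{equation}
By~\eqref{rec-p} and the assumption, the $p_j$ satisfy the same relation with $\le$ in place of $=$. Hence $p_j\le P_j$, by downward induction.

We need three facts about the $P_j$. First, \eqref{rec-P} expresses $P_{j-1}$ as a convex combination of $1/(3j)$ and $P_j$, with $P_{n-2}=1/(3n-3)$. Thus
\begin{equation}\label{P-bounds}
\frac1{3(n-1)}\le P_j\le\frac1{3(j+1)}\qquad(0\le j\le n-2).
\end{equation}
Next, let $\Sigma_0=\sum_kP_k$ and $\Sigma_1=\sum_kkP_k$. Multiply~\eqref{rec-P} by $j$, or by $j^2$, and sum over $j$:
$$
(n+1)\Sigma_0+\Sigma_1=n-1,\qquad (n+1)\Sigma_0+(2n+1)\Sigma_1=\frac{n(n-1)}2 .
$$
This gives the other two facts:
\begin{equation}\label{sums}
\Sigma_1=\frac{(n-1)(n-2)}{4n}>\frac{n-3}4,\qquad
\frac n{n+1}-\Sigma_0=\frac{n^2+n+2}{4n(n+1)}>\frac14 .
\end{equation}

Recall that $g_0=n/(n+1)-p_0$. By~\eqref{rec-q} and induction on $j$, it suffices to show that
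$$
jp_j+\sum_{k=0}^{j-1}p_k\,r_{j-k}<\frac n{n+1}\,r_j .
$$
The left-hand side can only increase when each $p_k$ is replaced by $P_k$. After multiplying by $2n$, we are reduced to proving
\begin{equation}\label{goal}
2njP_j\ <\ (n+1+j)\Big(\frac n{n+1}-\Sigma_0\Big)+\Sigma_1+\sum_{k=j}^{n-2}(n+1+j-k)P_k .
\end{equation}
By~\eqref{P-bounds}, the left-hand side is at most $2(n-1)/3$. The last sum has $\ell=n-1-j$ terms, with $0\le\ell\le n-2$. Its factors $n+1+j-k$ have mean $n+1-(\ell-1)/2$, which exceeds $(n-1)/2$. So this sum is at least $\ell/6$, by~\eqref{P-bounds} again. Using~\eqref{sums}, we see that the right-hand side of~\eqref{goal} exceeds
$$
\frac{2n-\ell}4+\frac{n-3}4+\frac\ell6=\frac{9n-9-\ell}{12}\ge\frac{8n-7}{12}>\frac{2(n-1)}3 .
$$
\cqfd

\subsubsection{Proof of Theorem~\ref{main1}}

For $u\in[0,1]^{n-1}$, let $\hat u_j$ denote the right-hand side of~\eqref{fixed}. Let $\Psi_j(u)$ be the point of the interval $[0,1-jp_j]$ that is closest to $\hat u_j$. By Lemma~\ref{linear}, this interval is nonempty and $g_0>0$. Hence $\Psi=(\Psi_1,\ldots,\Psi_{n-1})$ maps the cube $[0,1]^{n-1}$ continuously into itself. By Brouwer's theorem, it has a fixed point $u$.

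This point satisfies the assumption of Lemma~\ref{apriori}, so that $0\le q_i<r_i\le1$ for $1\le i\le n-1$. Consequently,
$$
\hat u_j\ge(1-q_j)g_0>g_0\,\frac{n-1-j}{2n}\ge0,
$$
and
$$
\hat u_j\le g_0+\cdots+g_{j-1}-g_0q_j\le1-b_{j-1}-jp_j<1-jp_j .
$$
Thus $\hat u_j$ already lies in $[0,1-jp_j]$, and $u_j=\hat u_j$. This is~\eqref{fixed}.

By Lemma~\ref{linear} and Proposition~\ref{criterion}, the matrix $A(G)$ has eigenvalues $1,0,\ldots,0$, and $g_0^{n-1}=1/n$. As $g_0>0$, the conditions~\eqref{def-chet} hold, and therefore $A(G)=C_n$. We have just obtained the announced bounds on $u_j=njg_j$, and the $b_j$ and $c$ are positive by Lemma~\ref{linear}.

Finally, let $S$ be a nonempty proper set of sites. For some $i$, it contains exactly one of $i$ and $i+1$. The flows into and out of $S$ are equal, so $Q(S)\ge g_0/n$. Equality holds when $S$ is an initial segment. This gives the value of $\phi(C_n)$.
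\cqfd

\section{The optimal lower bound}\label{lower}

\subsection{The inequality and its equality case}

In this section $A$ is any irreducible stochastic matrix, indexed by a set $V$ of size $n\ge2$. We write $m=n-1$ and $\Delta=\Delta(A)>0$.

\begin{Theorem}\label{main2}
Let $S\subset V$ have stationary mass $\sigma=\pi(S)\in(0,1/2]$. Then
\begin{equation}\label{flow}
Q(S)\ \ge\ (1-\sigma)\left(1-(1-\sigma)^{1/m}\right)\Delta .
\end{equation}
Consequently,
\begin{equation}\label{buser}
\phi(A)\ \ge\ \left(1-2^{-1/(n-1)}\right)\Delta(A).
\end{equation}
Equality occurs in~\eqref{flow} for each pair $(n,\sigma)$, and in~\eqref{buser} for each $n$.
\end{Theorem}

The equality case is the classical \emph{winning streak} chain~\cite{LP}. Its sites are $0,\ldots,m$. From $i$, it moves to $0$ with probability $p$, and otherwise to $\min(i+1,m)$. All rows of $A^m$ are equal, so $\Delta=1$. Choose $p=1-(1-\sigma)^{1/m}$ and $S=\{0,\ldots,m-1\}$. Then $\pi(S)=\sigma$ and $Q(S)=p(1-\sigma)$, which is equality in~\eqref{flow}. The choice $\sigma=1/2$ gives equality in~\eqref{buser}.

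\medskip\noindent{\bf Remark.} An irreducible nonnegative matrix with Perron eigenvalue $1$ is diagonally similar to a stochastic matrix. Hence the theorem also covers the general nonnegative matrices considered in~\cite{MS,Mehta}.

\subsection{Proofs}

For a reversible chain, one would use the interlacing of eigenvalues. This is not available here. We shall prove a weak substitute for it, together with a Harnack inequality, each of the two being used to extend the range of the other. The quantity $s(1-s)^m$, which governs the argument when $\Delta=1$, was suggested to us by Shearer's threshold for the local lemma~\cite{Shearer}.

\subsubsection{Principal minors}

Let $M=I-A$, with eigenvalues $0,\mu_1,\ldots,\mu_m$, so that $\Re\mu_k\ge\Delta$. Put
$$
\tau=\prod_k\mu_k>0,\qquad E(s)=\prod_k\Big(1-\frac s{\mu_k}\Big),
$$
so that $\det(M-sI)=-s\tau E(s)$. Let $0\le s<\Delta$. Since $\Re(1/\mu_k)\le1/\Delta$, each factor of $E(s)$ has real part at least $1-s/\Delta$. The non-real factors come in conjugate pairs, and hence
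\begin{equation}\label{E}
E(s)\ge(1-s/\Delta)^m .
\end{equation}

For a proper subset $T$ of $V$, let $M_T$ be the corresponding principal submatrix, and let $D_T(s)=\det(M_T-sI)$, with $D_\emptyset=1$. We use the following consequences of the Perron--Frobenius theorem~\cite{BP}, for $T\ne\emptyset$. The least real part of an eigenvalue of $M_T$ is itself an eigenvalue $\nu(T)>0$, and has a nonnegative eigenvector. If $A_T$ is irreducible or has size $1$, this eigenvalue is simple and has positive left and right eigenvectors. Note that $D_T$ is nonnegative and decreasing on $[0,\nu(T)]$.

We also need the expansion of cofactors along paths~\cite{Maybee}:
\begin{equation}\label{paths}
\adj(M-sI)_{ij}=\sum_{\omega}A(\omega)\,D_{V\setminus\omega}(s).
\end{equation}
Here $\omega$ runs over the self-avoiding paths from $i$ to $j$ (only the trivial one if $i=j$), and $A(\omega)\ge0$ is the product of the entries of $A$ along $\omega$. At $s=0$, the columns of the adjugate lie in the right kernel of $M$, its rows lie in the left kernel, and its trace is $\tau$. So $\adj(M)_{ij}=\tau\pi_j$.

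\subsubsection{A Harnack inequality}

Say that a function $h$ on $V$ is \emph{$s$-subharmonic} if $h\ge0$, $h\ne0$ and $Mh\le sh$. It is then $s'$-subharmonic for all $s'\ge s$. Say that a number $s$ is \emph{good} if $D_T(s)\le D_T(0)$ for every proper subset $T$. We write $\pi(h)=\sum_i\pi_ih_i$.

\begin{Lemma}\label{harnack}
Let $s\in(0,\Delta)$ be good, and let $h$ be $s$-subharmonic. Then
$$
(1-s/\Delta)^m\max h\le\pi(h).
$$
In particular, the support of $h$ has stationary mass at least $(1-s/\Delta)^m$.
\end{Lemma}
{\bf Proof.} Let $y=(sI-M)h\ge0$. As $\pi M=0$, we have $\pi(y)=s\,\pi(h)$. By~\eqref{paths} and the goodness of $s$, we have $\adj(M-sI)\le\adj(M)$. Therefore, for all $i$,
$$
s\tau E(s)\,h_i=\big(\adj(M-sI)\,y\big)_i\le\tau\,\pi(y)=s\tau\,\pi(h).
$$
We conclude by~\eqref{E}.
\cqfd

\subsubsection{Weak interlacing}

Let $s_1=(1-2^{-1/m})\Delta$.

\begin{Lemma}\label{interlace}
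Each polynomial $D_T$ has at most one root in $[0,s_1)$, counted with multiplicity. Every $s\in[0,s_1]$ is good.
\end{Lemma}
{\bf Proof.} Let $s_2>0$ be the least number such that some $D_T$ has at least two roots in $[0,s_2]$, with $s_2=\infty$ if there is no such number. Take $0\le s<s_2$ and $T\neq\emptyset$. If $s\le\nu(T)$, then $D_T(s)\le D_T(0)$. Otherwise $\nu(T)$ is the only root of $D_T$ in $[0,s]$, it is simple, and $D_T(s)<0<D_T(0)$. Hence $s$ is good. By continuity, so is $s_2$ if it is finite. It thus suffices to prove that $s_2\ge s_1$.

Assume that $s_2<s_1$. We shall find two $s_2$-subharmonic functions with disjoint supports. One of these supports has mass at most $1/2$, whereas $(1-s_2/\Delta)^m>1/2$. This will contradict Lemma~\ref{harnack}.

We rely on the following standard observation. Let $v$ be a real eigenvector of some $M_R$, for a real eigenvalue $s$, and extend it by $0$ outside $R$. Then $v^+=\max(v,0)$ satisfies $Mv^+\le sv^+$. Indeed, if $v_i>0$, then $(Mv^+)_i\le(Mv)_i=sv_i$. At the other sites, $(Mv^+)_i\le0$.

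Now let $D_T$ have two roots in $[0,s_2]$. It is the product of the polynomials $D_R$, where $R$ runs over the strongly connected components of $A_T$. There are two cases.
\begin{itemize}
\item Two distinct components $R$ and $R'$ each contribute a root. Then $\nu(R)\le s_2$ and $\nu(R')\le s_2$, and we take the two corresponding positive eigenvectors.
\item One component $R$ contributes two roots. As $\nu(R)$ is simple, $M_R$ has a real eigenvalue in $(\nu(R),s_2]$. A real eigenvector $v$ for this eigenvalue is orthogonal to the positive left eigenvector for $\nu(R)$, and hence takes both signs. We take $v^+$ and $(-v)^+$.
\end{itemize}
\cqfd

\subsubsection{Proof of Theorem~\ref{main2}}

Let $s_0=(1-(1-\sigma)^{1/m})\Delta$. Then $0<s_0\le s_1$, and $(1-s_0/\Delta)^m=1-\sigma$.

Let $T$ be $S$ or its complement. We claim that $\nu(T)\ge s_0$. If not, $\nu(T)$ is good by Lemma~\ref{interlace}. Lemma~\ref{harnack}, applied to a nonnegative eigenvector of $M_T$ for $\nu(T)$, then gives $\pi(T)>1-\sigma$. This is false.

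We now give an extra weight $\theta\in[0,1]$ to each step going from $S$ to its complement, and denote by $A_\theta$ the resulting matrix. Its spectral radius depends continuously on $\theta$, and equals $1$ at $\theta=1$. The matrix $A_0$ is block triangular, so by the claim its spectral radius is at most $1-s_0$. We can therefore choose $\theta$ so that the spectral radius of $A_\theta$ is exactly $1-s_0$.

Let $h\ge0$ be a corresponding eigenvector. As $Ah\ge A_\theta h=(1-s_0)h$, it is $s_0$-subharmonic. Moreover $\pi(Ah)=\pi(h)$, and so
$$
s_0\,\pi(h)=\pi\big((A-A_\theta)h\big)\le Q(S)\max h\le\frac{Q(S)\,\pi(h)}{1-\sigma},
$$
where the last step uses Lemmas~\ref{harnack} and~\ref{interlace}. This proves~\eqref{flow}.

Finally, put $\xi=(1-\sigma)^{-1/m}\le2^{1/m}$. Then~\eqref{flow} reads
$$
\frac{Q(S)}{\sigma}\ge\frac{\Delta}{\xi+\xi^2+\cdots+\xi^m}.
$$
The right-hand side is smallest for $\xi=2^{1/m}$, and its value there gives~\eqref{buser}.
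\cqfd

\section{Back to doubly stochastic matrices}\label{again}

Theorems~\ref{main1} and~\ref{main2} determine $\Gamma(n)$ up to a factor close to $2/\log2$. We can do better if we give up the translation invariance of the steps.

\begin{Theorem}\label{main3}
Let $n\ge3$ and $k=\lfloor n/2\rfloor$. Then
$$
1-2^{-1/(n-1)}\ \le\ \Gamma(n)\ \le\ 1-(k/n)^{1/(n-k)} .
$$
In particular,
$$
\log2\le\liminf n\Gamma(n)\le\limsup n\Gamma(n)\le2\log2 .
$$
\end{Theorem}
{\bf Proof.} The lower bound is~\eqref{buser}. For the upper bound, we prescribe the law of the walk at all times, and read the steps from it. This is an intertwining with a pure birth chain, as in the strong stationary duality of Diaconis and Fill~\cite{DF}.

Let $d=n-k\ge2$ and $\rho=(k/n)^{1/d}$. The sites are $1,\ldots,d$, together with a set $L$ of $k$ further sites. We write $\one_X$ for the indicator row vector of a set $X$. Define probability vectors $v_0=\one_L/k$ and
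$$
v_j=\frac{\rho^j}k\,\one_L+y_j\,\one_{[1,j]},\qquad\hbox{where}\quad y_j=\frac{1-\rho^j}j=\int_\rho^1x^{j-1}dx\qquad(1\le j\le d).
$$
The vector $v_d$ is uniform. Let all rows of $A$ indexed by $L$ be equal to $v_1$, so that $v_0A=v_1$. Define the rows $1,\ldots,d$ successively by the conditions $v_jA=v_{j+1}$ for $1\le j<d$, and $v_dA=v_d$.

The rows of $A$ sum to $1$. So do its columns, since $v_d$ is fixed. Every row lies in the span of $v_0,\ldots,v_d$, so that all rows of $A^{d+1}$ are uniform. In particular, the eigenvalues of $A$ are $1,0,\ldots,0$.

Let us check that $A\ge0$. Let $R_j$ be the sum of the rows $1,\ldots,j$. The defining conditions give
$$
R_j=\alpha_j\one_{[1,j+1]}-\gamma_j\one_{\{1\}}\quad(j<d),\qquad
R_d=(1-\rho)\one_L+\one_{[1,d]}-\gamma_d\one_{\{1\}},
$$
with $\alpha_j=y_{j+1}/y_j$ and $\gamma_j=(1-\rho)\rho^j/y_j$. The integral formula shows that $y_j$ is decreasing and log-convex in $j$, and that $y_j/\rho^j$ is increasing. Hence the $\alpha_j$ increase and stay below $1$, while the $\gamma_j$ decrease. Also, $\alpha_1=(1+\rho)/2>\rho=\gamma_1$. Therefore $0\le R_1\le\cdots\le R_d$, as required.

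The matrix $A$ is thus doubly stochastic and irreducible, with $\Delta(A)=1$. From any site of $L$, the walk leaves $L$ with probability $1-\rho$. So $\phi(A)\le1-\rho$.
\cqfd

\noindent{\bf Remark.} This construction does not use Section~\ref{chet}, and gives a second, shorter proof that $\Gamma(n)$ has order $1/n$. We have not determined whether $n\Gamma(n)$ converges, nor where it lies between $\log2$ and $2\log2$. The chain that is extremal in Theorem~\ref{main2} puts half of its mass on a single site, which a doubly stochastic chain cannot do when $n\ge3$. In the matrix above, this site is replaced by the $k$ sites of $L$, and this accounts for the factor $2$.

\end{document}
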